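\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The semicircle law under partial harmonic confinement]{On the semicircle law for two-dimensional Vlasov--Poisson and Schr\"odinger--Poisson systems under partial harmonic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time profile, in the unconfined direction, of solutions to the planar repulsive Vlasov--Poisson system
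\[
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf-x_2\partial_{v_2}f=0,\qquad E=\frac{x}{|x|^2}*\int_{\R^2}f\,dv,
\]
and to its Schr\"odinger--Poisson counterpart. No smallness or symmetry is assumed.

First, we show that every solution spreads along the $x_1$-axis at the rate $t\sqrt{\log t}$, and that the rescaled distributions of position and velocity converge to Wigner's semicircle law. The convergence holds in the quadratic Wasserstein distance, with the optimal rate $(\log t)^{-1/2}$. The energy in the confined direction stays bounded. The main tool is an interaction Morawetz estimate whose weight is the monotone map from the solution to the semicircle law.

In the second part, we expand the profile, in a weak sense, up to an error $o(t/\sqrt{\log t})$. At this precision a solution of given mass is described by two real numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

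This paper concerns a planar Coulomb gas that is trapped in one direction and free in the other. Its classical description is the Vlasov--Poisson system
\begin{equation}\label{VP}\tag{VP}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf-x_2\partial_{v_2}f=0,&(t,x,v)\in\R\times\R^2\times\R^2,\\
f(0)=f_0\ge0,
\end{cases}
\end{equation}
and its quantum description, for $\hbar>0$, is the Schr\"odinger--Poisson system
\begin{equation}\label{SP}\tag{SP}
\begin{cases}
i\hbar\partial_tu+\frac{\hbar^2}{2}\Delta u-\frac12x_2^2u=\phi u,&(t,x)\in\R\times\R^2,\\
u(0)=u_0.
\end{cases}
\end{equation}
The density is $\rho=\int f\,dv$ in the first case and $\rho=|u|^2$ in the second. In both cases
\[
\phi=-\log|x|*\rho,\qquad E=-\nabla\phi=\frac{x}{|x|^2}*\rho .
\]
We write $K$ and $H$ for twice the energy of the free and of the confined motion, respectively:
\begin{align*}
K&=\iint v_1^2f\,dx\,dv,& H&=\iint(v_2^2+x_2^2)f\,dx\,dv&&\text{for \eqref{VP}},\\
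K&=\|\hbar\partial_{x_1}u\|_{L^2}^2,& H&=\|\hbar\partial_{x_2}u\|_{L^2}^2+\|x_2u\|_{L^2}^2&&\text{for \eqref{SP}}.
\end{align*}
Both systems conserve the following quantities:
\begin{align*}
\text{Mass: }\quad M&=\int\rho\,dx,\\
\text{Energy: }\quad\mathcal E&=\frac12(K+H)-\frac12\iint\log|x-y|\,\rho(x)\rho(y)\,dx\,dy .
\end{align*}
We take $M=1$ throughout. This does not restrict the size of the data. If $f$ has mass $M$, then $Mf(t,\sqrt Mx,\sqrt Mv)$ solves \eqref{VP} with mass one. If $u$ has mass $M$, then $u(t,\sqrt Mx)$ has mass one and, up to a time-dependent phase, solves \eqref{SP} with $\hbar/M$ in place of $\hbar$.

System \eqref{VP} models the cross-section of a long charged beam that is focused in only one of its two transverse directions. System \eqref{SP} is the mean-field equation for quantum particles with the same interaction in a parabolic channel.

\subsection{Recent progress on the long-time behavior of \eqref{VP}, \eqref{SP} and related models}
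It is useful to place the two systems in the family of Coulomb gases on $\R^d$ with a quadratic external potential.

When $d=3$ and there is no potential, Bardos--Degond \cite{BD} proved the decay of small solutions to the Vlasov--Poisson system. These solutions exhibit modified scattering, see Ionescu--Pausader--Wang--Widmayer \cite{IPWW}, the recent work of Bigorgne \cite{Big}, and the references there. Hayashi--Naumkin \cite{HN} treated small data in the quantum case. For large repulsive data, Illner--Rein \cite{IR} and Perthame \cite{Per} obtained the decay of the potential energy from a pseudo-conformal identity.

When $d\le2$ and there is no potential, the Coulomb energy is unbounded below and the gas keeps accelerating. Batt--Kunze--Rein \cite{BKR} found the asymptotic profile for $d=1$. For $d=2$, global solutions were constructed by Ukai--Okabe \cite{UO} in the classical case and by Masaki \cite{Mas} in the quantum case. Dolbeault--Rein \cite{DR} derived dispersion estimates from time-dependent rescalings, whose scale in the plane is $t\sqrt{\log t}$. For the planar system with the expulsive potential $-|x|^2/2$, Bigorgne--Velozo Ruiz--Velozo Ruiz \cite{BVV} proved modified scattering for small data.

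Under partial confinement, most of the known results concern local nonlinearities. Antonelli--Carles--Silva \cite{ACS} proved scattering for a range of defocusing powers, and Hani--Thomann \cite{HT} proved small data modified scattering for the cubic equation with one free direction. The phenomenon closest to ours occurs for the logarithmic Schr\"odinger equation. Carles--Gallagher \cite{CG} showed that its solutions spread at the rate $t\sqrt{\log t}$ with a universal Gaussian profile, and Carles--Ferriere \cite{CF} extended this to the marginal density under partial confinement.

Finally, the semicircle law is known to attract the \emph{overdamped} logarithmic gas on the line, which is a gradient flow. See Rogers--Shi \cite{RS} and Carrillo--Ferreira--Precioso \cite{CFP}. Systems \eqref{VP} and \eqref{SP} are Hamiltonian, and their confined variable can exchange energy with the free one at all times. To our knowledge their asymptotic profile has not been identified, even for small data. We identify it for data of any size.

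\subsection{Main results}
Let $\Sigma=\{u\in H^1(\R^2):xu\in L^2(\R^2)\}$. By a \emph{solution} we mean either the classical solution of \eqref{VP} with $0\le f_0\in C_c^1(\R^4)$, or the solution $u\in C(\R,\Sigma)$ of \eqref{SP} with $u_0\in\Sigma$, in both cases of mass one. These solutions are global by Proposition \ref{global}. Time reversibility allows us to consider only $t\to+\infty$.

The distribution of the free coordinate is
\[
n(t,z)=\int_\R\rho(t,z,x_2)\,dx_2 .
\]
We denote by $\mu(t)$ the distribution of the free velocity. It is the law of $v_1$ under $f(t)$, or the spectral measure of $-i\hbar\partial_{x_1}$ in the state $u(t)$. Its mean $\bar v$ does not depend on $t$. Let
\[
d\sigma(\xi)=\frac1{2\pi}\sqrt{(4-\xi^2)_+}\,d\xi
\]
be the semicircle law of variance one, and let $\sigma_R$ be its image under $\xi\mapsto R\xi$. The quadratic Wasserstein distance is denoted by $W_2$.

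\begin{theorem}[Semicircle law]\label{Thm1}
For every solution of \eqref{VP} or \eqref{SP} there is a constant $C$ such that, for all $t\ge3$,
\begin{equation}\label{main1}
W_2\big(n(t),\sigma_{t\sqrt{\log t}}\big)\le Ct,\qquad W_2\big(\mu(t),\sigma_{\sqrt{\log t}}\big)\le C .
\end{equation}
Moreover,
\begin{equation}\label{main2}
\Big|K(t)-\log t-\frac12\log\log t\Big|\le C,\qquad H(t)\le C .
\end{equation}
\end{theorem}

Thus the laws of $x_1/(t\sqrt{\log t})$ and $v_1/\sqrt{\log t}$ converge to $\sigma$ at the rate $(\log t)^{-1/2}$.

The error $Ct$ in \eqref{main1} has the size of a free motion, so one might expect an asymptotic velocity profile, depending on the data, to appear at that scale. Our second result shows that only the mean velocity does. Let $X(t,\cdot):(-2,2)\to\R$ be the nondecreasing map that pushes $\sigma$ forward to $n(t)$.

\begin{theorem}[Asymptotic expansion]\label{Thm2}
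For every solution of \eqref{VP} or \eqref{SP} there is $\beta\in\R$ with the following property. Set
\begin{equation}\label{Rdef}
R(t)=t\sqrt{\log t}+\frac{t}{\sqrt{\log t}}\Big(\frac14\log\log t+\beta\Big).
\end{equation}
Then, for every polynomial $\Phi$,
\begin{equation}\label{main3}
\int\big(X(t,\xi)-\bar vt-R(t)\xi\big)\Phi(\xi)\,d\sigma(\xi)=o\Big(\frac t{\sqrt{\log t}}\Big)\qquad\text{as }t\to\infty .
\end{equation}
Furthermore,
\begin{equation}\label{main4}
\frac{X(t,\xi)-t\sqrt{\log t}\,\xi}{t}\rightharpoonup\bar v\qquad\text{weakly in }L^2(\sigma).
\end{equation}
\end{theorem}

\begin{remark}
Both bounds in \eqref{main1} are optimal whenever $\bar v\ne0$, because $W_2$ dominates the difference of the means.
\end{remark}

\begin{remark}
By Theorem \ref{Thm1}, $\mu(t)([-L,L])\to0$ for every $L$. Hence no solution of \eqref{SP} is asymptotic in $L^2$ to $U(t)u_+$, where $u_+\in L^2$ and the $U(t)$ are unitary operators commuting with translations in $x_1$. This excludes scattering, as well as modified scattering by phase corrections or by a resonant dynamics that acts at fixed $x_1$-frequency and conserves the mass there.
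\end{remark}

\begin{remark}
The theorems describe the motion in the free direction. In the confined direction we prove only the uniform energy bound in \eqref{main2}. We do not claim pointwise decay of $\rho$ or strong convergence in \eqref{main4}.
\end{remark}

\subsection{Outline of the proof}
We compare two measures of the length of the gas,
\[
I(t)=\int z^2n(t,z)\,dz,\qquad G(t)=\int X(t,\xi)\,\xi\,d\sigma(\xi).
\]
They satisfy $I-G^2=W_2(n,\sigma_G)^2$. Put
\[
\ell(t)=\log t+\tfrac12\log\log t .
\]
Conservation of energy gives $I\le t^2(\ell+C)$. The task is therefore to prove the matching lower bound $G^2\ge t^2(\ell-C)$, with no loss in the leading constant.

The derivative $\dot G$ is the momentum density integrated against an increasing function of the mass lying to the left. When this function is affine, one obtains the interaction functional of Bony \cite{Bony} and Planchon--Vega \cite{PV}. Functionals of that type were applied to marginal densities under partial confinement in \cite{ACS}. We use instead the quantile function of $\sigma$, which leads to
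\begin{equation}\label{outline}
G\ddot G\ge\frac12-2\eps,\qquad \eps(t)=\iint\frac{(x_2-y_2)^2}{|x-y|^2}\rho(t,x)\rho(t,y)\,dx\,dy .
\end{equation}
The constant $\frac12$ is exactly the one required. Transport maps were used earlier as multipliers for positive divergence-free tensors by Serre \cite{Ser}, and for the overdamped logarithmic gas in \cite{CFP}.

Two difficulties remain. In the quantum case, the curvature of the weight produces a term of the wrong sign, which is singular at the edges of the semicircle. We absorb it by a Hardy inequality. In both cases we must also show that $\eps$ is negligible. The kinetic part of the same Morawetz identity gives a power decay of $\eps$ in time average, and this suffices. The energy exchanged between the two directions never has to be estimated.

For Theorem \ref{Thm2} we use the fact that \eqref{outline} persists under small perturbations of the weight, of either sign. The defect in \eqref{outline} is integrable by the proof of Theorem \ref{Thm1}. Each Chebyshev coefficient of $X$ then solves a linear second-order equation whose source is controlled by that defect.

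\subsection{Organization of the paper}
Section \ref{sec:pre} contains the facts on the semicircle law that we need, including the Hardy inequality. Section \ref{sec:gwp} deals with the Cauchy problem and the upper bounds. The Morawetz estimate is established in Section \ref{sec:mor}. Theorems \ref{Thm1} and \ref{Thm2} are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}.

\section{Preliminaries}\label{sec:pre}

The constants $c,C>0$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on the solution but not on time. Dots denote time derivatives, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\subsection{Monotone maps and the Wasserstein distance}
Let $\chi:[0,1]\to[-2,2]$ be the inverse of the distribution function of $\sigma$. Given a probability density $n$ on $\R$ with finite second moment, set
\[
m(z)=\int_{-\infty}^zn,\qquad \Xi=\chi\circ m,
\]
and let $X\in L^2(\sigma)$ be the nondecreasing map that pushes $\sigma$ forward to $n$. We use the following standard facts, see \cite[Chapters 2 and 7]{Vil}. The map $\Xi$ pushes $n$ forward to $\sigma$, and $X(\Xi(z))=z$ for $n$-almost every $z$. For two densities,
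\[
W_2(n,\tilde n)=\|X-\tilde X\|_{L^2(\sigma)} .
\]
Convergence in $L^1((1+z^2)dz)$ implies convergence in $W_2$.

\subsection{The semicircle law and Chebyshev polynomials}
Define $U_k$ by $\sum_{k\ge0}U_k(\xi)r^k=(1-\xi r+r^2)^{-1}$. These Chebyshev polynomials of the second kind form an orthonormal basis of $L^2(\sigma)$, with $U_0=1$ and $U_1=\xi$. We write
\[
\Phi[\xi,\eta]=\frac{\Phi(\xi)-\Phi(\eta)}{\xi-\eta},\qquad \B(\Phi,X)=\iint\Phi[\xi,\eta]\,X[\xi,\eta]\,d\sigma(\xi)\,d\sigma(\eta).
\]
The diagonalization of $\B$ is known from the free Poincar\'e inequality, see \cite{Bia,LP}. We need it for monotone maps with no regularity.

\begin{lemma}\label{cheb}
Let $X\in L^2(\sigma)$ be nondecreasing. Then $X[\xi,\eta]\in L^1(\sigma\otimes\sigma)$, and for all $k\ge0$,
\begin{equation}\label{diag}
\B(U_k,X)=k\int XU_k\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The generating function gives $U_k[\xi,\eta]=\sum_{i+j=k-1}U_i(\xi)U_j(\eta)$. By orthonormality, \eqref{diag} holds whenever $X$ is a polynomial.

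For any $X\in L^2(\sigma)$ and $\delta>0$, symmetry gives
\[
\iint_{|\xi-\eta|>\delta}U_k[\xi,\eta]X[\xi,\eta]\,d\sigma\,d\sigma=\int Xh_\delta\,d\sigma,\qquad h_\delta(\xi)=2\int_{|\xi-\eta|>\delta}\frac{U_k[\xi,\eta]}{\xi-\eta}\,d\sigma(\eta).
\]
The density of $\sigma$ is compactly supported and H\"older continuous on $\R$. Hence $h_\delta$ converges uniformly on $[-2,2]$ as $\delta\to0$. Testing against polynomials shows that the limit is $kU_k$.

Now let $X$ be nondecreasing. For $k=1$ the integrand on the left is $X[\xi,\eta]\ge0$, so it is integrable by monotone convergence. Dominated convergence then gives \eqref{diag} for every $k$.
\end{proof}

\begin{definition}
A real polynomial $\Phi$ is \emph{admissible} if $|\Phi'-1|\le\frac1{10}$ and $|\Phi''|\le\frac1{10}$ on $[-2,2]$.
\end{definition}

Since $\chi$ is singular at $0$ and $1$, we approximate it by the smooth functions
\[
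\chi_\delta(a)=\chi\big(\delta+(1-2\delta)a\big),\qquad a\in[0,1],\quad0<\delta\le\tfrac14 .
\]

\begin{lemma}[Hardy inequality]\label{hardy}
Let $\Phi$ be admissible and let $\psi=\Phi\circ\chi_\delta$. Then $\psi'\ge1$, and every probability density $n$ in the Schwartz class satisfies
\begin{equation}\label{hardy-eq}
\frac12\int\psi'(m)n_z^2\,dz+\frac14\int\psi''(m)n^2n_z\,dz\ge\frac18\int n_z^2\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the inverse function, we find
\[
\chi'=\frac{2\pi}{(4-\chi^2)^{1/2}},\qquad\chi''=\frac{(2\pi)^2\chi}{(4-\chi^2)^2},\qquad\chi'''=\frac{(2\pi)^3(4+3\chi^2)}{(4-\chi^2)^{7/2}} .
\]
Since $\chi^2\le4$, these formulas give $4(\chi'')^2\le\chi'\chi'''$ and $(\chi')^4\le4\chi'\chi'''$. Both inequalities are invariant under affine changes of the variable. Therefore
\begin{equation}\label{chi}
|\chi_\delta''|\le\tfrac12(\chi_\delta'\chi_\delta''')^{1/2},\qquad(\chi_\delta')^2\le2(\chi_\delta'\chi_\delta''')^{1/2},\qquad\chi_\delta'\ge\tfrac\pi2 .
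\end{equation}
By admissibility and the chain rule,
\begin{equation}\label{psi}
\psi'\ge\tfrac9{10}\chi_\delta'\ge1,\qquad|\psi''|\le\tfrac{11}{10}|\chi_\delta''|+\tfrac1{10}(\chi_\delta')^2\le\tfrac34(\chi_\delta'\chi_\delta''')^{1/2}.
\end{equation}
Set $A_1=\int\chi_\delta'(m)n_z^2\,dz$ and $A_2=\int\chi_\delta'''(m)n^4\,dz$. As $m_z=n$, integration by parts and \eqref{chi} give
\[
A_2=-3\int\chi_\delta''(m)n^2n_z\,dz\le\tfrac32(A_1A_2)^{1/2},
\]
so $A_2\le\frac94A_1$. By \eqref{psi}, the left side of \eqref{hardy-eq} is at least
\[
\tfrac9{20}A_1-\tfrac3{16}(A_1A_2)^{1/2}\ge\big(\tfrac9{20}-\tfrac9{32}\big)A_1\ge\tfrac18\int n_z^2\,dz .\qedhere
\]
\end{proof}

\section{Global well-posedness and conservation laws}\label{sec:gwp}

For \eqref{VP}, the classical iteration \cite{UO,Rein} is unaffected by the linear external force. It gives a unique $C^1$ solution, which exists as long as its support stays bounded, and which conserves the mass, the energy and $\|f\|_{L^\infty}$.

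For \eqref{SP} we use Masaki's splitting of the logarithmic kernel \cite{Mas}. Let $\Sigma^k$ be the space of $u\in H^k(\R^2)$ with $|x|^ku\in L^2$.

\begin{lemma}[Local well-posedness]\label{lwp}
For data of mass one, \eqref{SP} is locally well-posed in $\Sigma$, and the solution exists as long as its $\Sigma$ norm stays bounded. Schwartz data give solutions that are smooth in time with values in the Schwartz class. Mass and energy are conserved.
\end{lemma}

\begin{proof}
When the mass is one we have $\phi=-\log\langle x\rangle+\V[|u|^2]$, where
\[
\V[g](x)=-\int\log\frac{|x-y|}{\langle x\rangle}\,g(y)\,dy .
\]
We solve the equation in this form. The potential $\frac12x_2^2-\log\langle x\rangle$ is smooth and real, and its derivatives of order at least two are bounded. The corresponding linear group is therefore strongly continuous on every $\Sigma^k$, see \cite{Car}.

The kernel of $\V$ and its gradient in $x$ are $O(\langle y\rangle+|x-y|^{-1})$. Hence
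\[
\|\V[u\bar w]\|_{W^{1,\infty}}\lesssim\|\langle y\rangle u\bar w\|_{L^1}+\|u\bar w\|_{L^3}\lesssim\|u\|_\Sigma\|w\|_\Sigma .
\]
Thus $u\mapsto\V[|u|^2]u$ is Lipschitz on bounded subsets of $\Sigma$, and the contraction principle applies. The potential is real, so the mass remains one.

For $k\ge2$, the Leibniz rule and the embedding $H^1\subset L^6$ give
\[
\|\nabla\V[|u|^2]\|_{W^{k-1,\infty}}\lesssim\big\||u|^2\big\|_{W^{k-1,1}\cap W^{k-1,3}}\lesssim\|u\|_{H^{k-1}}\|u\|_{H^k}.
\]
Consequently $\|\V[|u|^2]u\|_{\Sigma^k}\lesssim\|u\|_{\Sigma^{k-1}}^2\|u\|_{\Sigma^k}$, and regularity persists by Gronwall's inequality and induction on $k$. Conservation of energy is a direct computation for Schwartz solutions. It extends to $\Sigma$ by continuous dependence, since $\mathcal E$ is continuous there.
\end{proof}

We call a solution \emph{regular} if it solves \eqref{VP}, or if it solves \eqref{SP} with Schwartz data. On a compact time interval, every solution of \eqref{SP} is a limit in $C_t\Sigma$ of regular solutions.

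Define the current $j$ and the kinetic density $\kappa$, as functions of $t$ and $z=x_1$, by
\begin{align*}
j&=\iint v_1f\,dx_2\,dv,&\kappa&=\iint v_1^2f\,dx_2\,dv&&\text{for \eqref{VP}},\\
j&=\hbar\operatorname{Im}\int\bar u\,\partial_{x_1}u\,dx_2,&\kappa&=\hbar^2\int|\partial_{x_1}u|^2\,dx_2&&\text{for \eqref{SP}}.
\end{align*}
We set $\hbar=0$ when dealing with \eqref{VP}. Integrating the local conservation laws in $x_2$, we obtain, for regular solutions,
\begin{equation}\label{laws}
\partial_tn+\partial_zj=0,\qquad\partial_tj+\partial_z\Big(\kappa-\frac{\hbar^2}4n_{zz}\Big)=\int\rho E_1\,dx_2 .
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
n\kappa\ge j^2+\frac{\hbar^2}4n_z^2 .
\end{equation}
The kernel of $E$ is odd, so $\int\rho E_1\,dx=0$. It follows that $\bar v=\int j\,dz$ is constant, and that
\begin{equation}\label{moments}
\frac d{dt}\int zn\,dz=\bar v,\qquad|\dot I|=2\Big|\int zj\,dz\Big|\le2\sqrt{IK}.
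\end{equation}
By approximation, \eqref{CS} and \eqref{moments} hold for all solutions.

\begin{proposition}[Global existence and upper bounds]\label{global}
Every solution is global. For $t\ge3$,
\begin{equation}\label{upper}
K(t)+\tfrac12H(t)\le\ell(t)+C,\qquad I(t)\le t^2\big(\ell(t)+C\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda=(1+I)^{1/2}$. By Jensen's inequality,
\[
\iint\log|x-y|\,\rho(x)\rho(y)\,dx\,dy\le\tfrac12\log\big(2(I+H)\big)\le\log\Lambda+\tfrac12H+1 .
\]
Conservation of energy and \eqref{moments} now give
\begin{equation}\label{en}
K+\tfrac12H\le\log\Lambda+C,\qquad|\dot\Lambda|\le\sqrt K\le\sqrt{\log\Lambda+C}.
\end{equation}
In particular $\Lambda\lesssim1+t^2$, so $I$, $K$ and $H$ are bounded on bounded time intervals. This proves global existence for \eqref{SP}. For \eqref{VP}, if $f(t)$ is supported in the ball of radius $Q$ in $\R^4$, then
\[
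\|E\|_{L^\infty}\lesssim\|\rho\|_{L^1}^{1/2}\|\rho\|_{L^\infty}^{1/2}\lesssim Q .
\]
The support therefore grows at most exponentially, and the solution is global.

Inserting $\Lambda\lesssim1+t^2$ into \eqref{en} gives $\Lambda\lesssim t\sqrt{\log t}$ for $t\ge3$. Hence $\log\Lambda\le\ell+C$, and the first bound in \eqref{upper} follows. Integrating \eqref{en} once more gives $\Lambda\le C+t\sqrt{\ell+C}$, which implies the second.
\end{proof}

\section{Interaction Morawetz estimate with semicircle weight}\label{sec:mor}

Let $m(t)$, $\Xi(t)$ and $X(t)$ be associated with $n(t)$ as in Section \ref{sec:pre}. For a real polynomial $\Phi$, define
\[
G_\Phi(t)=\int X(t,\xi)\Phi(\xi)\,d\sigma(\xi)=\int z\,\Phi(\Xi(t,z))\,n(t,z)\,dz .
\]
Thus $G=G_{U_1}$. By Lemma \ref{cheb}, $G=\iint X[\xi,\eta]\,d\sigma\,d\sigma>0$. Recall that $\eps$ was defined in \eqref{outline}.

\begin{proposition}[Morawetz estimate]\label{mor}
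For every real polynomial $\Phi$, the function $G_\Phi$ is of class $C^1$, with
\begin{equation}\label{Gdot}
\dot G_\Phi=\int\Phi(\Xi)\,j\,dz .
\end{equation}
In particular, $|\dot G|\le\sqrt K$. In the sense of distributions,
\begin{equation}\label{morA}
\ddot G\ge c\,\frac{\|n\|_{L^2}^6}{(1+H)^2},
\end{equation}
and, for every admissible $\Phi$,
\begin{equation}\label{morB}
\ddot G_\Phi\ge\frac{\B(\Phi,U_1)-2\eps}{G}-\frac{\B(\Phi,X)}{2G^2}.
\end{equation}
\end{proposition}

\begin{proof}
In the first three steps the solution is assumed to be regular.

\smallskip
\emph{Step 1: the identity.} Let $\psi=\Phi\circ\chi_\delta$ and $g=\int z\psi(m)n\,dz$. Since $m_t=-j$ and $m_z=n$, we have
\[
\partial_t\big(\psi(m)n\big)+\partial_z\big(\psi(m)j\big)=0 .
\]
Hence $\dot g=\int\psi(m)j\,dz$. Differentiating again and using \eqref{laws}, we get
\begin{equation}\label{identity}
\ddot g=\mathcal K+\int\psi(m(x_1))\rho E_1\,dx,
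\end{equation}
where
\[
\mathcal K=\int\psi'(m)(n\kappa-j^2)\,dz+\frac{\hbar^2}4\int\big(\psi'(m)n_z^2+\psi''(m)n^2n_z\big)\,dz .
\]
As $\delta\to0$, $\chi_\delta$ converges uniformly to $\chi$. So $g$ and $\dot g$ converge locally uniformly in time, which proves \eqref{Gdot}. The bound on $\dot G$ follows from \eqref{CS} and $\int\Xi^2n\,dz=1$.

\smallskip
\emph{Step 2: the kinetic term.} Let $\Phi$ be admissible. We claim that, uniformly in $\delta$,
\begin{equation}\label{kin}
\mathcal K\ge c\,(1+H)^{-2}\|n\|_{L^2}^6 .
\end{equation}
For \eqref{SP}, Lemma \ref{hardy} and \eqref{CS} give $\mathcal K\ge\frac{\hbar^2}8\|n_z\|_{L^2}^2$. Moreover,
\[
\|n\|_{L^2}^3\le\|n\|_{L^\infty}^{3/2}\le\tfrac32\int n^{1/2}|n_z|\,dz\le\tfrac32\|n_z\|_{L^2}.
\]
This proves \eqref{kin}, with $c$ depending only on $\hbar$.

For \eqref{VP} we have $\mathcal K\ge\int D\,dz$, where $D=n\kappa-j^2\ge0$. Set
\[
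F(z,w)=\iint f(t,z,x_2,w,v_2)\,dx_2\,dv_2,\qquad b(z)=\int F(z,w)^2\,dw .
\]
For every $r>0$,
\[
F\le\pi r^2\|f\|_{L^\infty}+r^{-2}\iint(x_2^2+v_2^2)f\,dx_2\,dv_2 .
\]
Optimizing in $r$, squaring and integrating gives $\int b\,dz\le4\pi\|f_0\|_{L^\infty}H$. At a point where $n>0$ we have $D=n\int(w-j/n)^2F\,dw$. Splitting $n=\int F\,dw$ at $|w-j/n|=r$ therefore gives
\[
n\le(2rb)^{1/2}+\frac D{nr^2}.
\]
The choice $r=n^2/(8b)$ yields $n^6\le128\,b^2D$. By H\"older's inequality,
\[
\|n\|_{L^2}^6\le128\Big(\int b\,dz\Big)^2\int D\,dz\lesssim H^2\,\mathcal K,
\]
which proves \eqref{kin}.

\smallskip
\emph{Step 3: the Coulomb term.} We insert \eqref{kin} into \eqref{identity} and let $\delta\to0$. This is allowed because $\int\rho|E_1|\,dx$ is locally bounded in time. After symmetrization, the last term of \eqref{identity} converges to
\[
\mathcal F=\frac12\iint\big(\Phi(\xi)-\Phi(\eta)\big)\frac{x_1-y_1}{|x-y|^2}\rho(x)\rho(y)\,dx\,dy,\qquad\xi=\Xi(x_1),\quad\eta=\Xi(y_1).
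\]
Thus
\begin{equation}\label{pre}
\ddot G_\Phi\ge c\,(1+H)^{-2}\|n\|_{L^2}^6+\mathcal F .
\end{equation}
Under $\rho\otimes\rho$ the pair $(\xi,\eta)$ has the law $\sigma\otimes\sigma$. Almost everywhere we may set
\[
q=\frac{x_1-y_1}{\xi-\eta}=X[\xi,\eta]>0,\qquad\theta=\frac{(x_1-y_1)^2}{|x-y|^2}\in[0,1].
\]
Then
\[
\mathcal F=\frac12\iint\Phi[\xi,\eta]\,\frac\theta q\,\rho(x)\rho(y)\,dx\,dy,\qquad\tfrac9{10}\le\Phi[\xi,\eta]\le\tfrac{11}{10}.
\]
In particular $\mathcal F\ge0$, and \eqref{pre} with $\Phi=U_1$ gives \eqref{morA}. Next, the arithmetic-geometric mean inequality gives
\[
\frac\theta q\ge\frac{2\sqrt\theta}G-\frac q{G^2}\ge\frac2G-\frac{2(1-\theta)}G-\frac q{G^2}.
\]
We multiply by $\frac12\Phi[\xi,\eta]$ and integrate. Since the integral of $1-\theta$ is $\eps$, we obtain
\[
\mathcal F\ge\frac{\B(\Phi,U_1)-\frac{11}{10}\eps}G-\frac{\B(\Phi,X)}{2G^2}.
\]
Together with \eqref{pre}, this proves \eqref{morB}.

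\smallskip
\emph{Step 4: general solutions of \eqref{SP}.} Approximate $u$ in $C([0,T],\Sigma)$ by regular solutions. Uniformly in $t\in[0,T]$, the densities $\rho$ converge in $L^1(\langle x\rangle^2dx)$, the currents $j$ converge in $L^1$, the functions $m$ converge in $L^\infty$, and the maps $X$ converge in $L^2(\sigma)$. Hence $G_\Phi$, $H$, $\eps$ and the right side of \eqref{Gdot} converge uniformly. So does $\B(\Phi,X)$, by Lemma \ref{cheb}. The function $G$ is continuous and positive, hence bounded below on $[0,T]$. Finally, $\|n\|_{L^2}$ is lower semicontinuous. All the assertions therefore pass to the limit.
\end{proof}

The first inequality of Proposition \ref{mor} controls the error in the second.

\begin{corollary}\label{error}
For $T\ge3$ we have $\int_T^{2T}\eps\,dt\lesssim T^{7/9}\log T$. In particular,
\begin{equation}\label{epsint}
\int_3^\infty\eps(t)\frac{\sqrt{\log t}}t\,dt<\infty .
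\end{equation}
\end{corollary}

\begin{proof}
By \eqref{upper}, $H\lesssim\log T$ and $|\dot G|\lesssim\sqrt{\log T}$ on $[T,2T]$. Integrating \eqref{morA} gives
\[
\int_T^{2T}\|n\|_{L^2}^6\,dt\lesssim(\log T)^{5/2},\qquad\text{so}\qquad\int_T^{2T}\|n\|_{L^2}^2\,dt\lesssim T^{2/3}(\log T)^{5/6}.
\]
We split the integral defining $\eps$ according to whether $|x_1-y_1|\le r$. Young's inequality for convolutions gives
\[
\eps\le2r\|n\|_{L^2}^2+\frac{2H}{r^2}.
\]
The choice $r=T^{1/9}$ proves the first claim. Summing over dyadic intervals gives \eqref{epsint}.
\end{proof}

\section{The proof of Theorem \ref{Thm1}}\label{sec:thm1}

Taking $\Phi=U_1$ in \eqref{morB} and using Lemma \ref{cheb}, we see that
\begin{equation}\label{nu}
\nu:=\ddot G-\frac1{2G}+\frac{2\eps}G
\end{equation}
is a nonnegative Radon measure. It has no atoms, because $\dot G$ is continuous.

\begin{proposition}\label{Gasym}
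There is $\beta\in\R$ such that, with $R$ defined by \eqref{Rdef},
\begin{equation}\label{Gexp}
\dot G^2=\ell(t)+2\beta+1+o(1),\qquad G=R(t)+o\Big(\frac t{\sqrt{\log t}}\Big)\qquad\text{as }t\to\infty .
\end{equation}
Moreover,
\begin{equation}\label{nuint}
\int_3^\infty\sqrt{\log t}\,d\nu(t)<\infty .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{upper}, $G\le\sqrt I\lesssim t\sqrt{\log t}$. We have $\ddot G\ge0$ by \eqref{morA}, and $\nu\ge0$. Hence, for $t\ge3$,
\[
\ddot G\ge\frac{(\frac12-2\eps)_+}G\ge c\,\frac{\frac12-2\eps}{t\sqrt{\log t}} .
\]
By \eqref{epsint}, the integral of the right side diverges to $+\infty$. So $\dot G\to\infty$, and there is $t_0\ge3$ such that $\dot G\ge1$ and $G\ge t$ on $[t_0,\infty)$.

On this interval, consider $e=\dot G^2-\log G$. Since $\dot G$ is continuous and nondecreasing, \eqref{nu} gives
\begin{equation}\label{de}
de=2\dot G\,d\nu-4\eps\frac{\dot G}G\,dt .
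\end{equation}
We have $\dot G/G\lesssim\sqrt{\log t}/t$, so the last term is integrable by \eqref{epsint}. Thus $e\ge-C$. It follows first that $\dot G^2\ge\log t-C$, and then that $G\ge ct\sqrt{\log t}$. Using \eqref{upper} again, we find
\[
e\le K-\log G\le\ell+C-\log G\le C .
\]
Integrating \eqref{de} now shows that $\int_{t_0}^\infty\dot G\,d\nu<\infty$, which proves \eqref{nuint}. It also shows that $e$ has a finite limit, which we call $2\beta+1$.

We now know that $\dot G^2=\ell+O(1)$. Hence $G=(1+o(1))\,t\sqrt{\log t}$, that is, $\log G=\ell+o(1)$. This gives the first formula in \eqref{Gexp}. Taking square roots,
\[
\dot G=\sqrt{\log t}+\frac{\frac14\log\log t+\beta+\frac12+o(1)}{\sqrt{\log t}}=\dot R+o\Big(\frac1{\sqrt{\log t}}\Big),
\]
and the second formula follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
All the quantities involved are bounded on compact time intervals, so we may assume that $t$ is large. By \eqref{Gexp} and \eqref{upper},
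\begin{equation}\label{squeeze}
\ell-C\le\dot G^2\le K\le K+\tfrac12H\le\ell+C .
\end{equation}
This proves \eqref{main2}.

Formula \eqref{Gexp} also gives $G^2=t^2(\ell+O(1))$ and $G-t\sqrt{\log t}=o(t)$. By \eqref{upper},
\begin{equation}\label{close}
\|X-G\xi\|_{L^2(\sigma)}^2=I-G^2\le Ct^2 .
\end{equation}
Therefore
\begin{equation}\label{close2}
W_2\big(n(t),\sigma_{t\sqrt{\log t}}\big)=\big\|X-t\sqrt{\log t}\,\xi\big\|_{L^2(\sigma)}\le Ct .
\end{equation}

It remains to treat the velocity. For \eqref{VP}, identity \eqref{Gdot} and the bound \eqref{squeeze} give
\[
\iint\big(v_1-\dot G\,\Xi(x_1)\big)^2f\,dx\,dv=K-\dot G^2\le C .
\]
Hence $W_2(\mu(t),\sigma_{\dot G})\le C$. Since $\dot G-\sqrt{\log t}\to0$, the second bound in \eqref{main1} follows.

For \eqref{SP}, write $p=-i\hbar\partial_{x_1}$. In the same way,
\[
\|(p-\dot G\,\Xi(x_1))u\|_{L^2}^2=K-\dot G^2\le C .
\]
By \eqref{close} and $\dot G-G/t\to0$, this gives $\|(p-x_1/t)u\|_{L^2}\le C$. We couple position and velocity through the Husimi function in the first variable,
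\[
\mathcal Q(z,w)=\frac1{2\pi\hbar}\int\Big|\int(\pi\hbar)^{-1/4}e^{-\frac{(x_1-z)^2}{2\hbar}-\frac{iwx_1}\hbar}u(t,x_1,x_2)\,dx_1\Big|^2dx_2 .
\]
This is a probability density. Its marginals are $n(t)$ and $\mu(t)$, each convolved with the centered Gaussian of variance $\hbar/2$. Moreover,
\[
\iint\Big(w-\frac zt\Big)^2\mathcal Q\,dz\,dw=\|(p-x_1/t)u\|_{L^2}^2+\frac\hbar2\big(1+t^{-2}\big)\le C .
\]
So $\mu(t)$ is at bounded $W_2$ distance from the image of $n(t)$ under $z\mapsto z/t$. The second bound in \eqref{main1} now follows from the first.
\end{proof}

\section{The proof of Theorem \ref{Thm2}}\label{sec:thm2}

We write $G_k=G_{U_k}$ for the Chebyshev coefficients of $X$. The coefficient $G_0$ is described by \eqref{moments}, and $G_1=G$ by Proposition \ref{Gasym}. We show that the others are negligible.

\subsection{Equations for the higher coefficients}

\begin{lemma}\label{modes}
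For every $k\ge2$, the distribution
\[
\nu_k:=\ddot G_k+\frac k{2G^2}G_k
\]
is a signed Radon measure, and $|\nu_k|\le C_k\nu$.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ so small that both polynomials $\Phi_\pm=U_1\pm\gamma U_k$ are admissible. By Lemma \ref{cheb},
\[
\B(\Phi_\pm,U_1)=1,\qquad\B(\Phi_\pm,X)=G\pm\gamma kG_k .
\]
Therefore \eqref{morB} reads
\[
\ddot G\pm\gamma\ddot G_k\ge\frac1{2G}-\frac{2\eps}G\mp\frac{\gamma k}{2G^2}G_k .
\]
This is the pair of inequalities $\nu\pm\gamma\nu_k\ge0$, and the lemma follows with $C_k=1/\gamma$.
\end{proof}

\subsection{Decay of the higher coefficients}

\begin{lemma}\label{decay}
For every $k\ge2$, we have $G_k(t)=o(t/\sqrt{\log t})$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We use the variable $s=\log t$, and keep the notation $\nu_k$ for the image of this measure. By \eqref{nuint} and Lemma \ref{modes},
\begin{equation}\label{nuk}
\int_2^\infty s^{1/2}\,d|\nu_k|(s)<\infty .
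\end{equation}
Set
\[
P=\dot G_k,\qquad Z=\dot G_k-\frac{G_k}t,\qquad a=\frac{kt^2}{2G^2}.
\]
The functions $P$ and $Z$ are continuous and locally of bounded variation. We have $G_k/t=P-Z$ and $\frac d{ds}(G_k/t)=Z$. Hence
\[
dP=-a(P-Z)\,ds+d\nu_k,\qquad dZ=-a(P-Z)\,ds-Z\,ds+d\nu_k .
\]
In the derivative of $N^2=P^2+Z^2$ the mixed terms cancel:
\[
\tfrac12\,d(N^2)=-\big(aP^2+(1-a)Z^2\big)\,ds+(P+Z)\,d\nu_k .
\]
By \eqref{Gexp}, $a=(k+o(1))/(2s)$. Since $k\ge2$, there is $s_0\ge2$ such that $\frac3{4s}\le a\le\frac12$ for $s\ge s_0$. For these $s$,
\[
d\big(s^{3/2}N^2\big)\le2\sqrt2\,s^{3/2}N\,d|\nu_k| .
\]
We integrate, take the supremum over $[s_0,s]$, and solve the resulting quadratic inequality for $\sup r^{3/4}N(r)$. This gives
\[
s^{3/4}N(s)\le C+2\sqrt2\int_{s_0}^sr^{3/4}\,d|\nu_k|(r).
\]
Equivalently,
\[
s^{1/2}N(s)\le Cs^{-1/4}+2\sqrt2\int_{s_0}^s\Big(\frac rs\Big)^{1/4}r^{1/2}\,d|\nu_k|(r).
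\]
The right side tends to zero by \eqref{nuk} and dominated convergence. Since $|G_k|/t\le\sqrt2N$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
By linearity it suffices to prove \eqref{main3} for $\Phi=U_k$. For $k=0$, the left side equals $G_0(t)-\bar vt$, which is constant by \eqref{moments}. For $k=1$ it equals $G-R$, and we apply \eqref{Gexp}. For $k\ge2$ it equals $G_k$, and we apply Lemma \ref{decay}.

Finally, the functions in \eqref{main4} are bounded in $L^2(\sigma)$ by \eqref{close2}. Since $R(t)-t\sqrt{\log t}=o(t)$, formula \eqref{main3} gives their convergence to $\bar v$ against every polynomial. Polynomials are dense in $L^2(\sigma)$, so \eqref{main4} holds.
\end{proof}

\end{document}
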